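\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\bundle}{\mathbf{S}}
\newcommand{\states}{\mathbb{P}(H_\Lambda)}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Recovering manifolds from spectral truncations\\ by a commutator estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Glaser and Stern showed that a closed Riemannian manifold is the Gromov-Hausdorff limit of the localized vector states of its spectral truncations.
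  At cutoff $\Lambda$ their error is $\Lambda^{-1}$ times a power of $\log\Lambda$.
  We give a short proof of this theorem, in which a localized state is obtained by applying a smooth spectral cutoff to a bump section.
  A single commutator estimate takes the place of the heat kernel asymptotics and the pointwise bounds on spectral projections.
  The argument also removes the logarithm, and the resulting order of the dispersion is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

An observer with access to energies up to $\Lambda$ expects to resolve distances down to about $\Lambda^{-1}$.
Noncommutative geometry gives this expectation a precise form.
A manifold $M$ is described by its functions and a Dirac operator $D$, and the observer sees only the spectral subspace $H_\Lambda$ on which $|D| \leq \Lambda$.
One may then ask whether the points of $M$ can be found among the states that $H_\Lambda$ provides.

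The metric study of such cutoffs goes back to D'Andrea, Lizzi and Martinetti~\cite{DLM}, and Connes and van Suijlekom~\cite{CvS} developed it in the language of operator systems.
Convergence of the full state spaces has been proved for the circle~\cite{vS} and for tori~\cite{LvS}, among other examples.
Already on the circle, the pure states of the truncations converge to the space of all probability measures~\cite{Hek}, so a selection is needed to recover $M$ itself.

Glaser and Stern~\cite{GS} select the vector states of small \emph{dispersion}.
Their main theorem \cite[Corollary~3.3.4]{GS} says that, for some $\epsilon = O(\Lambda^{-1}(\log\Lambda)^s)$ with $s \geq 0$, the states of dispersion less than $\epsilon^2$ are within Gromov-Hausdorff distance $O(\epsilon)$ of $M$.
The difficulty is to produce such a state near every point.
To do so they project the heat kernel at a time of order $\Lambda^{-2}\log\Lambda$ onto $H_\Lambda$.
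They control the result by the short-time heat expansion, Gaussian moment estimates, H\"ormander's bound on the spectral function and heat trace asymptotics.
We know of no other proof.

The main result of this paper is Corollary~\ref{cor:main}, which is their theorem with $\epsilon = O(\Lambda^{-1})$.
Its proof uses none of those tools.
We take a bump section $u$ whose width is a large multiple of $\Lambda^{-1}$, and apply to it a smooth function $G$ of $D$ with range in $H_\Lambda$.
Since $\norm{Du}$ is small compared to $\Lambda\norm{u}$, the vector $Gu$ retains half the norm of $u$.
Since $G$ commutes with the coordinate functions up to $O(\Lambda^{-1})$, it also retains the localization of $u$.

The definitions, and the plan of comparing states and points inside the space of probability measures, are those of~\cite{GS}.
The commutator estimate is classical.
It belongs to the functional calculus of unbounded derivations \cite[Section~3.2]{BR}, and Loring and Schulz-Baldes use it as the `tapering' estimate for the spectral localizer \cite[Lemma~2]{LSB}; we include its short proof.
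Studying functions of an operator through its wave group is familiar from Cheeger, Gromov and Taylor~\cite{CGT}.
Smooth frequency cutoffs are equally familiar from Jackson's approximation theorem; see~\cite{BC} for their use in transport metrics on tori, spheres and compact Lie groups.
Our contribution is the observation that this estimate, applied to a bump, is all that the reconstruction theorem needs.

Section~\ref{sec:setup} fixes the setting.
The theorem is proved in Sections~\ref{sec:dispersion}--\ref{sec:existence}.
Section~\ref{sec:optimal}, on which that proof does not depend, shows that the order of $\epsilon$ cannot be improved.

\section{Spectral truncations and their vector states}
\label{sec:setup}

Let $M$ be a closed connected Riemannian manifold of dimension $m \geq 1$, with geodesic distance $d_M$.
Let $\bundle$ be a Hermitian vector bundle of positive rank over $M$ and put $H = L^2(M,\bundle)$.
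Let $D$ be a Dirac-type operator on $\bundle$.
This means that $D$ is a formally self-adjoint first-order differential operator and that, for real $f \in C^\infty(M)$, the bundle endomorphism $[D,f]$ satisfies $[D,f]^*[D,f] = |df|^2$.
No spin or spin$^c$ structure is required.

We use the standard fact that $D$ is self-adjoint with compact resolvent, its domain $\dom D$ being the Sobolev space $H^1(M,\bundle)$; see e.g.~\cite{LM}.
In particular, multiplication by a smooth function preserves $\dom D$.
For $\Lambda > 0$, let $H_\Lambda$ be the span of the eigenvectors of $D$ with eigenvalue in $[-\Lambda,\Lambda]$, and let $\states$ be its projective space.

The class $\bv \in \states$ of a nonzero vector $v$ determines the probability measure
\[
  d\mu_{\bv} = \frac{|v|^2}{\norm{v}^2} \, d\vol
\]
on $M$.
Probability measures are compared by the Kantorovich-Rubinstein metric
\[
  W_1(\mu,\nu) = \sup \Big\{ \int_M f \, d\mu - \int_M f \, d\nu \;\Big|\; f \colon M \to \R \text{ is $1$-Lipschitz} \Big\},
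\]
which is the Connes distance of $(C^\infty(M), H, D)$.
For Dirac measures the definition gives $W_1(\mu,\delta_x) = \int_M d_M(x,y) \, d\mu(y)$, so $x \mapsto \delta_x$ is an isometric embedding of $M$.
As in~\cite{GS}, we put
\[
  d_\Lambda(\bv,\bw) = W_1(\mu_{\bv},\mu_{\bw}).
\]
States at distance zero are identified whenever we regard a subset of $\states$ as a metric space.

\section{Localized states as a metric space}
\label{sec:localized}

We will measure by a single quantity $\sigma(\bv,x)$ how far a state $\bv$ is spread about a point $x$.
Lemma~\ref{lem:spread} shows that every state of small dispersion has small spread about some point.
Proposition~\ref{prop:points} shows that every point carries a state of small spread.
Together they give Corollary~\ref{cor:main}.

\subsection{Localization: dispersion and spread}
\label{sec:dispersion}

Fix a smooth embedding $\phi = (\phi_1,\dots,\phi_n) \colon M \to \R^n$, which need not be isometric.
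There is a constant $\beta$ such that
\begin{equation} \label{eq:beta}
  d_M(x,y) \leq \beta \, |\phi(x) - \phi(y)| \qquad (x,y \in M).
\end{equation}
Indeed, by compactness, such a bound holds near the diagonal because $\phi$ is an immersion, and away from it because $\phi$ is injective.
All constants below depend only on $M$, $\bundle$, $D$ and $\phi$.

\begin{definition}
  Let $\bv \in \states$ and $p_{\bv} = \int_M \phi \, d\mu_{\bv} \in \R^n$.
  The \emph{dispersion} $\eta(\bv)$ of $\bv$, and its \emph{spread} $\sigma(\bv,x) \geq 0$ about $x \in M$, are given by
  \[
    \eta(\bv) = \int_M |\phi - p_{\bv}|^2 \, d\mu_{\bv},
    \qquad
    \sigma(\bv,x)^2 = \int_M |\phi - \phi(x)|^2 \, d\mu_{\bv}.
  \]
  We write $\states_{\epsilon^2}$ for the set of $\bv$ with $\eta(\bv) < \epsilon^2$.
\end{definition}

\subsection{From states to points: the $\phi$-barycenter}

\begin{definition}
  A \emph{$\phi$-barycenter} of $\bv$ is a minimizer of $x \mapsto |\phi(x) - p_{\bv}|$ on $M$.
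  We choose one for each $\bv$ and call it $b(\bv)$.
\end{definition}

\begin{lemma} \label{lem:spread}
  For all $\bv \in \states$ and $x \in M$,
  \[
    \eta(\bv) \leq \sigma(\bv,x)^2,
    \qquad
    W_1(\mu_{\bv},\delta_x) \leq \beta \sigma(\bv,x),
    \qquad
    \sigma(\bv,b(\bv))^2 \leq 2\eta(\bv).
  \]
\end{lemma}
\begin{proof}
  Expanding the square gives $\sigma(\bv,x)^2 = \eta(\bv) + |\phi(x) - p_{\bv}|^2$, whence the first inequality.
  The second follows from~\eqref{eq:beta} and the Cauchy-Schwarz inequality.
  For the third, the minimum of $|\phi - p_{\bv}|^2$ is at most its $\mu_{\bv}$-average, which is $\eta(\bv)$.
\end{proof}

\subsection{From points to states}
\label{sec:existence}

\begin{proposition} \label{prop:points}
  There are constants $C, \Lambda_0 > 0$ and, for $\Lambda \geq \Lambda_0$, maps $\Phi_\Lambda \colon \mathbb{P}(\bundle) \to \states$ such that
  \[
    \sigma(\Phi_\Lambda[\xi], x) \leq C/\Lambda
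  \]
  for all $x \in M$ and all nonzero $\xi \in \bundle_x$.
\end{proposition}

Before proving this, we deduce the reconstruction theorem.

\begin{corollary} \label{cor:main}
  For all $\Lambda \geq \Lambda_0$ and all $\epsilon > C/\Lambda$, the Gromov-Hausdorff distance between $(M,d_M)$ and $(\states_{\epsilon^2}, d_\Lambda)$ is at most $\sqrt{2}\,\beta\epsilon$.
  In particular, for $\epsilon = 2C/\Lambda$ it is $O(\Lambda^{-1})$.
\end{corollary}
\begin{proof}
  The maps $x \mapsto \delta_x$ and $\bv \mapsto \mu_{\bv}$ embed both spaces isometrically in the probability measures on $M$.
  We bound the Hausdorff distance between their images using Lemma~\ref{lem:spread}.
  If $\eta(\bv) < \epsilon^2$, then $W_1(\mu_{\bv},\delta_{b(\bv)}) \leq \sqrt{2}\,\beta\epsilon$.
  Conversely, given $x \in M$, Proposition~\ref{prop:points} provides $\bv$ with $\sigma(\bv,x) < \epsilon$.
  Then $\eta(\bv) < \epsilon^2$ and $W_1(\mu_{\bv},\delta_x) \leq \beta\epsilon$.
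\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:points}}

We first localize at $x$ without regard to the cutoff.

\begin{lemma} \label{lem:bump}
  There are constants $K > 0$ and $0 < r_0 \leq 1$ with the following property.
  For $x \in M$ and $0 < r \leq r_0$, there is an injective linear map $\xi \mapsto u$ from $\bundle_x$ to the smooth sections of $\bundle$ such that
  \[
    |\phi - \phi(x)| \leq K r \ \text{ on the support of } u,
    \qquad
    \norm{Du} \leq K r^{-1} \norm{u}.
  \]
\end{lemma}
\begin{proof}
  Cover $M$ by finitely many coordinate balls whose closed doubles lie in charts over which $\bundle$ is unitarily trivialized.
  Let $r_0 \leq 1$ be smaller than all their radii.
  On the closed doubles, the coefficients of $D$, the derivatives of $\phi$, the volume density and its inverse are all bounded.
  Fix a nonzero smooth function $\chi$ with support in the open unit ball of $\R^m$.
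  Choose a ball of the cover that contains $x$ and put, in its chart,
  \[
    u(y) = \chi\big((y-x)/r\big) \, \xi .
  \]
  The support of $u$ has volume $O(r^m)$, and on it $|\phi - \phi(x)| = O(r)$ and $|Du| = O(r^{-1}|\xi|)$.
  On the other hand, $\norm{u}^2$ is at least a fixed positive multiple of $r^m |\xi|^2$.
  All these bounds are uniform in $x$ and $r$.
\end{proof}

Next, fix a smooth function $g \colon \R \to [0,1]$ with support in $[-1,1]$ and $g(0) = 1$.
By Fourier inversion, $g(\lambda) = \int_\R k(t) e^{it\lambda} \, dt$ for a Schwartz function $k$.
Put
\[
  \kappa = \int_\R |t \, k(t)| \, dt,
  \qquad
  G = g(D/\Lambda) = \int_\R k(t) \, e^{itD/\Lambda} \, dt,
\]
where the last integral converges strongly.
Then $G$ maps $H$ into $H_\Lambda$, and $\norm{G} \leq 1$.

\begin{lemma} \label{lem:cutoff}
  For $u \in \dom D$ and $f \in C^\infty(M)$,
  \[
    \norm{u - Gu} \leq \frac{\kappa}{\Lambda} \norm{Du},
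    \qquad
    \norm{[G,f]} \leq \frac{\kappa}{\Lambda} \norm{[D,f]}.
  \]
\end{lemma}
\begin{proof}
  Since $|g'| \leq \kappa$, we have $|1 - g(\lambda)| \leq \kappa|\lambda|$, and the spectral theorem gives the first bound.
  For the second, $f$ and $e^{isD}$ preserve $\dom D$, so that
  \[
    \frac{d}{ds} \, e^{i(t-s)D} f e^{isD} u = -i \, e^{i(t-s)D} [D,f] \, e^{isD} u .
  \]
  Integration over $s$ from $0$ to $t$, and density of $\dom D$, give $\norm{[e^{itD},f]} \leq |t| \norm{[D,f]}$.
  Replace $t$ by $t/\Lambda$ and integrate against $|k(t)|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
  Let $\Lambda \geq \Lambda_0 = 2\kappa K / r_0$ and $r = 2\kappa K/\Lambda$.
  Given $0 \neq \xi \in \bundle_x$, take $u$ from Lemma~\ref{lem:bump} and put $v = Gu \in H_\Lambda$.
  By the two lemmas,
  \[
    \norm{u - v} \leq \frac{\kappa K}{\Lambda r} \norm{u} = \tfrac12 \norm{u},
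  \]
  so $\norm{v} \geq \frac12 \norm{u} > 0$.
  As $v$ is linear in $\xi$, we may define $\Phi_\Lambda[\xi]$ to be its class $\bv$.

  Let $f_i = \phi_i - \phi_i(x)$.
  From $f_i v = G f_i u - [G,f_i] u$ and Lemma~\ref{lem:cutoff} we obtain
  \[
    \norm{f_i v} \leq \norm{f_i u} + \frac{\kappa}{\Lambda} \norm{[D,\phi_i]} \norm{u}.
  \]
  Take the Euclidean norm over $i = 1,\dots,n$.
  On the left this gives $\sigma(\bv,x) \norm{v}$, while $\sum_i \norm{f_i u}^2 \leq (Kr)^2 \norm{u}^2$ by the support condition.
  With $\alpha^2 = \sum_i \norm{[D,\phi_i]}^2$, we conclude that
  \[
    \sigma(\bv,x) \leq \Big( Kr + \frac{\kappa\alpha}{\Lambda} \Big) \frac{\norm{u}}{\norm{v}} \leq \frac{2\kappa(2K^2 + \alpha)}{\Lambda}. \qedhere
  \]
\end{proof}

This completes the proof of Corollary~\ref{cor:main}.

\subsection{The smallest possible dispersion}
\label{sec:optimal}

Heisenberg's commutator argument gives a matching lower bound.
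For related uncertainty principles on embedded manifolds, see~\cite{St}.

\begin{proposition} \label{prop:lower}
  There is a constant $c > 0$ such that $\eta(\bv) \geq c^2/\Lambda^2$ for all $\Lambda \geq 1$ and $\bv \in \states$.
  Thus $\states_{\epsilon^2}$ is empty for $0 < \epsilon \leq c/\Lambda$.
\end{proposition}
\begin{proof}
  Let $v$ be a unit vector representing $\bv$, so that $\norm{Dv} \leq \Lambda$.
  Let $f_i$ be the $i$th component of $\phi - p_{\bv}$, so that $\norm{f_i v}^2 \leq \eta(\bv)$.
  The endomorphism $\gamma_i = [D,\phi_i] = [D,f_i]$ commutes with $f_i$, and hence
  \[
    \norm{\gamma_i v}^2 = \ip{\gamma_i v, D f_i v - f_i D v} = \ip{D \gamma_i v, f_i v} - \ip{\gamma_i f_i v, Dv}.
  \]
  Since $D\gamma_i$ is a fixed first-order differential operator, the elliptic estimate $\norm{v}_{H^1} = O(\norm{v} + \norm{Dv})$ gives $\norm{D\gamma_i v} = O(\Lambda)$.
  Therefore $\norm{\gamma_i v}^2 = O(\Lambda\sqrt{\eta(\bv)})$, uniformly in $\bv$ and $\Lambda$.
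  But $\sum_i \norm{\gamma_i v}^2 \geq \min_M \sum_i |d\phi_i|^2$, which is positive because $\phi$ is an immersion.
\end{proof}

We can now also recover the remaining assertions of \cite[Propositions~3.2.3 and~3.3.2]{GS}, which say that $b$ and $\Phi_\Lambda$ are almost isometric and almost inverse to each other.
None of them needs a logarithm.

\begin{corollary}
  Let $\Lambda \geq \max(1,\Lambda_0)$, let $\bv,\bw \in \states$, and let $\xi \in \bundle_x$ and $\zeta \in \bundle_y$ be nonzero.
  Then:
  \begin{itemize}
  \item $|d_\Lambda(\bv,\bw) - d_M(b(\bv),b(\bw))| \leq \sqrt{2}\,\beta \big(\sqrt{\eta(\bv)} + \sqrt{\eta(\bw)}\big)$;
  \item $|d_\Lambda(\Phi_\Lambda[\xi],\Phi_\Lambda[\zeta]) - d_M(x,y)| \leq 2\beta C/\Lambda$;
  \item $\eta(\Phi_\Lambda[\xi]) \leq C^2/\Lambda^2$ and $d_M(x, b(\Phi_\Lambda[\xi])) \leq (1+\sqrt{2})\beta C/\Lambda$;
  \item if $b(\bv) = x$, then $d_\Lambda(\Phi_\Lambda[\xi],\bv) \leq \beta(\sqrt{2} + C/c)\sqrt{\eta(\bv)}$.
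  \end{itemize}
\end{corollary}
\begin{proof}
  Lemma~\ref{lem:spread} and Proposition~\ref{prop:points} give the bound on $\eta(\Phi_\Lambda[\xi])$, as well as
  \[
    W_1(\mu_{\bv},\delta_{b(\bv)}) \leq \beta\sqrt{2\eta(\bv)},
    \qquad
    W_1(\mu_{\Phi_\Lambda[\xi]},\delta_x) \leq \beta C/\Lambda .
  \]
  The rest is the triangle inequality for $W_1$, combined in the last item with $\Lambda^{-1} \leq \sqrt{\eta(\bv)}/c$.
\end{proof}

\section{Final remarks}

It is essential that the cutoff $G$ be tapered.
On the circle, the commutator of $e^{i\theta}$ with the projection onto $H_\Lambda$ has norm $1$ for every $\Lambda \geq 1$.
In~\cite{GS} the sharp projection is made harmless by running the heat flow until the discarded part is polynomially small in $\Lambda$, and this is the source of the logarithm.
With $G$ we can afford an error of half the norm.

The proof of Corollary~\ref{cor:main} uses little about $D$: that it is self-adjoint, that the $\phi_i$ preserve its domain and have bounded commutators with it, and that Lemma~\ref{lem:bump} holds.
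These properties survive the addition of any bounded self-adjoint operator $B$, local or not, with $K$ replaced by $K + \norm{B}$.
The corollary therefore also holds for the spectral subspaces of $D + B$, with $d_\Lambda$ still defined by $W_1$.
This includes the perturbed Dirac operator on the sphere considered in \cite[Section~6.3]{GS}.

Finally, the theorem concerns the metric pulled back from $M$, both here and in~\cite{GS}.
Whether it remains true for the Connes metric of the truncated triple is a separate question, raised in \cite[Section~3.4]{GS}, which we do not address.

\end{document}
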